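# The oriented swap process and last passage percolation: color-dependent rates and type B

Claude

*Autonomous unpublished manuscript*

**Abstract.** We let each pair of colors in the oriented swap process swap at its own rate. We prove that the last swap times have the same joint law as the corresponding last passage times if and only if the rates are additive. This holds in type A and in type B, and the direct implication also allows repeated colors. Special cases are Zhang's theorem, which settled the conjecture of Bisi, Cunden, Gibbons and Romik, and its type B analogue, which was conjectured by He.

## 1. Introduction

### 1.1 Previous results

In the oriented swap process of Angel, Holroyd and Romik [1], the word $12\cdots n$ is sorted into decreasing order. Each adjacent increasing pair swaps at rate 1.

Bisi, Cunden, Gibbons and Romik [2] proved that the vector $V$ of point-to-line exponential last passage times has the same law as a dual last passage vector. They conjectured that the vector $U$ of last swap times also has this law, and verified this for $n\le6$. To my knowledge, the best results since then are the following.

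- **Equal rates.** Bufetov, Gorin and Romik [4] proved $\max U\overset d=\max V$. Zhang [13] proved the full conjecture $U\overset d=V$, using shift invariance of the colored six-vertex model.
- **Type B.** For the swap process on signed permutations, with bulk rate 1 and any boundary rate, He [8] proved $\max U\overset d=\max V$. Here $V$ is a vector of half-space passage times. He conjectured the analogue of Zhang's theorem.
- **Unequal rates.** When the rates are differences of particle speeds, Maga and Tóth [11] identified the sorting time of a single fast–slow cut with an inhomogeneous last passage time. This is a statement about one-dimensional marginals.

Identities between two last passage vectors have been widely generalized by Dauvergne [6] and, in half-space, by Lou [10]. They do not involve the swap process.

### 1.2 The models

Write $[m]=\{1,\dots,m\}$ and $\bar c=m+1-c$. A state is a permutation $w$ of the colors $[m]$, written as a word. An *ascent* is a pair of consecutive letters $(c,d)$ with $c<d$. To each pair of colors $c<d$ we attach the *box* $(c,\bar d)$ of the staircase
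$$\Delta=\{(i,j):i,j\ge1,\ i+j\le m\}.$$

- **Type A.** Here $m=n$, a move interchanges an ascent, and the *cuts* are $k=1,\dots,n-1$.
- **Type B.** Here $m=2n$, and states are symmetric: $w(\bar p)=\overline{w(p)}$. A move interchanges an ascent $(c,d)$ together with its mirror image $(\bar d,\bar c)$. A central ascent is its own mirror image. We count $(i,j)$ and $(j,i)$ as one box. The cuts are $k=1,\dots,n$.

To allow repeated colors, partition $[m]$ into intervals called *blocks*. In type B the partition must be invariant under $c\mapsto\bar c$. The initial word $w^0$ lists the blocks in increasing order, and lists each block in decreasing order. Colors in the same block therefore never swap. For singleton blocks, $w^0=12\cdots m$.

Let $\kappa\subseteq\Delta$ be the Young diagram formed by the boxes of pairs lying in different blocks. Fix rates $r_\beta>0$ for $\beta\in\kappa$.

**The swap process** starts at $w^0$ and performs each available move at the rate of its box. Cut $k$ is *finished* when the last $k$ letters are $1,\dots,k$ in some order. Let $U_k$ be the time at which this happens. It is the time of the last swap between positions $m-k$ and $m-k+1$, or $0$ if there is none.

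**Last passage percolation.** Take independent weights $X_\beta\sim\mathrm{Exp}(r_\beta)$ for $\beta\in\kappa$, and put $X_\beta=0$ otherwise. In type B, $X_{ij}=X_{ji}$. Let $V_k$ be the maximal weight of an up-right path from $(1,1)$ to $(k,m-k)$.

We use the standard Markov description of $V$. Let $\mathcal Y$ be the set of Young diagrams $\lambda\subseteq\kappa$, required to be symmetric in type B. The *growth process* starts at $\emptyset$ and adds each minimal box $\beta$ of $\kappa\setminus\lambda$ at rate $r_\beta$. Let $Q_k$ be the set of boxes of the pairs $c\le k<d$, that is, the boxes $(i,j)$ with $i\le k$ and $j\le m-k$. Say that cut $k$ is *finished* in $\lambda$ if $\lambda\supseteq\kappa\cap Q_k$. Then $V=(V_k)$ has the law of the vector of finishing times of the growth process.

### 1.3 Results

Call an array $r$ **additive** if, for some real parameters,
$$\text{type A: }\ r_{ij}=a_i+b_j;\qquad\quad\text{type B: }\ r_{ij}=a_i+a_j\ \ (i\ne j),\quad r_{ii}=a_i+a_0 .$$

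**Theorem 1.** *In types A and B, for all $n$, all blocks and all positive additive rates, $U\overset d=V$ as random vectors.*

**Theorem 2.** *In types A and B, take singleton blocks and arbitrary positive rates. If $U\overset d=V$, then the rates are additive.*

In type A with singleton blocks and $r\equiv1$, Theorem 1 is Zhang's theorem, which our proof does not use. The following cases are new.

- In type B, take $a_i=\frac12$ for $i\ge1$ and $a_0=\mu-\frac12$. This gives the joint identity conjectured by He, for every boundary rate $\mu>0$. A central block plays the role of the repeated color $0$ in [8].
- In type A, give color $c$ a speed $v(c)$ that is constant on blocks and decreases from block to block. Take $a_i=v(i)$ and $b_j=-v(\bar j)$. This gives the joint law of all the sorting times of [11]. In particular, their total sorting time has exactly the law of a point-to-line passage time.

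The parameters also strengthen Zhang's theorem for the original equal-rate process.

**Corollary 3.** *In type A with additive rates, let $A_c$ be the total time during which color $c$ has a larger right neighbor. Let $B_d$ be the total time during which $d$ has a smaller left neighbor. Then*
$$\big(U,(A_i)_{i<n},(B_{\bar j})_{j<n}\big)\overset d=\Big(V,\big(\textstyle\sum_jX_{ij}\big)_{i<n},\big(\sum_iX_{ij}\big)_{j<n}\Big).$$

To prove Theorem 1 we construct a signed matrix that intertwines the two generators and respects every event "cut $k$ is finished". Sections 2–6 treat type B. Section 7 deduces type A and Corollary 3, and Section 8 proves Theorem 2.

The bulk operator $R$ below is due to Cantini [5]. The commuting operators $C(x)$ follow Sklyanin [12] and Fomin–Kirillov [7]. Section 5 is inspired by the vanishing properties of double Schubert polynomials [9]. The proofs quote only standard facts about signed permutations [3].

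## 2. Local operators

In Sections 2 and 3 the rank is called $N$, because we shall need two different ranks.

A symmetric word of length $2N$ is determined by its left half. For $1\le p<N$, let $s_p$ interchange positions $p$ and $p+1$ of the left half. Let $s_N$ replace the last letter $c$ of the left half by $\bar c$. We regard words as row basis vectors, so products of operators are read from left to right. Let $L$ be the generator of the swap process with additive rates.

All spectral variables $u,v,x,\dots$ are so small that $|a_iu|<1$ for every $i$.

For $1\le p<N$, the operator $R_p(u,v)$ fixes $w$ if $w(p)>w(p+1)$. Otherwise, with $i=w(p)$ and $j=\overline{w(p+1)}$,
$$wR_p(u,v)=\frac{(1-a_iu)(1+a_jv)}{(1-a_iv)(1+a_ju)}\,w+\frac{(a_i+a_j)(u-v)}{(1-a_iv)(1+a_ju)}\,ws_p .$$
The operator $K(u)$ fixes $w$ if $w(N)>N$. Otherwise, with $i=w(N)$,
$$wK(u)=\frac{(1-a_iu)(1-a_0u)}{(1+a_iu)(1+a_0u)}\,w+\frac{2(a_i+a_0)u}{(1+a_iu)(1+a_0u)}\,ws_N .$$
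We call the two coefficients *stay* and *move*. They sum to 1. We put $R_p=I$ for $p\le0$, and regard $K$ as having index $N$.

**Lemma 4.**

(a) *Operators whose indices differ by at least 2 commute. Moreover $R_p(u,u)=K(u)K(-u)=I$, and*
$$R_p(u,v)R_p(v,z)=R_p(v,z)R_p(u,v)=R_p(u,z).$$

(b) *For $p\le N-2$,*
$$R_p(u,v)R_{p+1}(u,z)R_p(v,z)=R_{p+1}(v,z)R_p(u,z)R_{p+1}(u,v).$$

(c) *With $R=R_{N-1}$,*
$$R(u,v)K(u)R(v,-u)K(v)=K(v)R(u,-v)K(u)R(-v,-u).$$

*Proof.* Operators with distant indices act on disjoint positions. Each operator is a direct sum of blocks $\begin{pmatrix}\theta&1-\theta\\0&1\end{pmatrix}$, and multiplying such blocks multiplies the $\theta$'s. This proves (a). It also proves (b) for $p\le0$ and (c) for $N=1$.

In the remaining cases both sides are triangular with row sums 1. Their diagonal entries are products of stay coefficients, and these agree. So it suffices to check all but one of the off-diagonal entries in each row.

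(b) Call the three colors involved $1<2<3$. Write $\theta_{cd}$ and $g_{cd}$ for the stay and move coefficients of the ascent $(c,d)$. The entries $213\to321$ and $132\to321$ give
$$g_{13}(u,z)g_{23}(v,z)=g_{13}(v,z)g_{23}(u,z),\qquad g_{13}(u,v)g_{12}(u,z)=g_{13}(u,z)g_{12}(u,v).$$
Both are immediate from the product form of $g$. The entries $123\to312$ and $123\to231$ give the same two identities, multiplied by $\theta_{12}(u,v)$ and $\theta_{23}(v,z)$ respectively. The entry $123\to321$ is $g_{12}(u,v)g_{13}(u,z)g_{23}(v,z)$ on both sides. Finally, $123\to213$ gives
$$g_{12}(u,v)\theta_{13}(u,z)+\theta_{12}(u,v)\theta_{23}(u,z)g_{12}(v,z)=\theta_{23}(v,z)g_{12}(u,z)\theta_{13}(u,v).$$
After cancelling common factors, this is the identity
$$(u-v)(1-a_2z)+(v-z)(1-a_2u)=(u-z)(1-a_2v).$$

(c) Call the four central colors $1<2<3<4$, and record the letters in positions $N-1,N$. The moves are as follows, labelled by $(i,j)$ for $R$ and by $i$ for $K$:
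$$12\xrightarrow{(1,3)}21\xrightarrow{1}24\xrightarrow{(2,1)}42\xrightarrow{2}43,\qquad 12\xrightarrow{2}13\xrightarrow{(1,2)}31\xrightarrow{1}34\xrightarrow{(3,1)}43 .$$
Put $P_i=1+a_iu$, $M_i=1-a_iu$, $P_i'=1+a_iv$, $M_i'=1-a_iv$, $\sigma=u+v$ and $\delta=u-v$. All paths between two given states carry the same product of rates, so we omit the rates. The coefficients are then:

| operator | stay | move |
|---|---|---|
| $R(u,v)$ | $M_iP_j'/(M_i'P_j)$ | $\delta/(M_i'P_j)$ |
| $R(v,-u)$ | $M_i'M_j/(P_iP_j')$ | $\sigma/(P_iP_j')$ |
| $R(u,-v)$ | $M_iM_j'/(P_i'P_j)$ | $\sigma/(P_i'P_j)$ |
| $R(-v,-u)$ | $P_i'M_j/(P_iM_j')$ | $\delta/(P_iM_j')$ |
| $K(u)$ | $M_iM_0/(P_iP_0)$ | $2u/(P_iP_0)$ |
| $K(v)$ | $M_i'M_0'/(P_i'P_0')$ | $2v/(P_i'P_0')$ |

Let $Z=P_0P_1P_2P_3P_0'P_1'$. Summing over paths gives the following entries. Each side of (c) equals the common factor times the expression in its column.

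| entry | common factor | left side | right side |
|---|---|---|---|
| $24\to42$ | $M_2/(P_0P_1P_2P_0'P_2')$ | $M_0'(\delta M_0+\sigma P_0)$ | $P_0'(\sigma M_0+\delta P_0)$ |
| $21\to24$ | $2M_1/(P_0P_1P_2P_0'P_1')$ | $uM_2'P_0'+vM_0P_2$ | $vM_2P_0+uM_0'P_2'$ |
| $21\to43$ | $4uv\sigma P_3/(ZP_2')$ | $1$ | $1$ |
| $13\to43$ | $2u\sigma\delta P_0'/(ZM_1')$ | $1$ | $1$ |
| $12\to21$ | $M_0M_1M_0'/(ZP_2')$ | $P_2'(\delta P_2+\sigma M_2)$ | $M_2'(\sigma P_2+\delta M_2)$ |
| $12\to24$ | $2M_1/(ZM_1')$ | $u\delta M_2'P_0'+vM_0(\delta P_2+\sigma M_2)$ | $u\sigma M_0'M_2'$ |
| $12\to31$ | $2M_1/(ZP_2')$ | $u\sigma M_0'P_3'$ | $vP_3(\sigma M_0+\delta P_0)+u\delta M_0'M_3'$ |
| $12\to42$ | $2u\sigma\delta M_0'M_2'/(ZP_2'M_1')$ | $1$ | $1$ |
| $12\to34$ | $4uv\sigma M_1P_3'/(ZP_2'M_1')$ | $1$ | $1$ |
| $12\to43$ | $4uv\sigma\delta/(ZP_2'M_1')$ | $1$ | $1$ |

The entry $13\to31$ is the first line with the subscripts 1 and 2 exchanged. The entry $31\to34$ is the second line with the subscript 2 replaced by 3.

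In the second line both sides equal $\sigma(1-a_0a_2uv)$. The other lines follow from
$$\sigma P_i+\delta M_i=2uP_i',\quad \delta P_i+\sigma M_i=2uM_i',\quad 2vP_i+\delta M_i'=\sigma P_i',\quad 2vM_i+\delta P_i'=\sigma M_i' .\qquad\square$$

## 3. Operators attached to signed permutations

Place cards in positions $1,\dots,N$ and in finitely many *virtual* positions $0,-1,-2,\dots$. The card in position $p$ carries a small number $\xi_p$. In displayed rows of cards, a vertical bar separates the virtual positions from the others.

For $p<N$, the step $s_p$ exchanges the cards in positions $p,p+1$ and contributes the operator $R_p(\xi_p,\xi_{p+1})$. The step $s_N$ *turns over* the last card, negating its number, and contributes $K(\xi_N)$. In both cases $\xi$ is the row just before the step.

The steps generate the group of signed permutations of the cards. By Lemma 4, the product of the contributed operators respects all Coxeter relations of this group. Hence it depends only on the initial row $\xi$ and the resulting signed permutation $\pi$. Call this product $\mathcal R(\xi,\pi)$.

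Define
$$C(x)=R_1(x,0)\cdots R_{N-1}(x,0)\,K(x)\,R_{N-1}(0,-x)\cdots R_1(0,-x).$$
Suppose that the cards in positions $1,\dots,N$ carry $0$ and are fixed by $\pi$. Suppose also that $\pi$ rearranges the virtual cards, turning over those that carry $x_1,\dots,x_l$. We can bring these cards to position $N$ and back one at a time, in any order. Steps among virtual positions contribute $I$, so
$$\mathcal R(\xi,\pi)=C(x_1)\cdots C(x_l).\tag{1}$$
In particular the operators $C(x)$ commute with each other. Since $C(x)=I+2xL+O(x^2)$, they also commute with $L$.

For $p,q\in[N]$, define two counts.

- $\rho_{pq}(\pi)$ is the number of cards that start in a position $\le p$, end in a position $\le q$, and end up turned over.
- $h_{pq}(w,w')$ is the number of colors that occur both among the first $p$ letters of $w$ and among the last $q$ letters of $w'$.

**Lemma 5.** *If the $(w,w')$ entry of $\mathcal R(\xi,\pi)$ is nonzero, then $h_{pq}(w,w')\le\rho_{pq}(\pi)$.*

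*Proof.* Expand $\mathcal R(\xi,\pi)$ along a reduced word for $\pi$. Then $w'=w\pi'$, where $\pi'$ is the product of a subword using only $s_1,\dots,s_N$. A color $c$ is among the last $q$ letters of $w'$ exactly when $\bar c$ is among the first $q$. Thus $h_{pq}(w,w')=\rho_{pq}(\pi')$.

By the subword property, $\pi'\le\pi$ in Bruhat order [3, Theorem 2.2.2]. The rank functions $\#\{a\le i:\pi(a)\ge j\}$ of a signed permutation are weakly increasing in Bruhat order [3, Theorem 8.1.8]. The count $\rho_{pq}$ is one of these functions. $\square$

## 4. The spectra of the two generators

We return to type B of rank $n$. Let $\mathcal W$ be the set of words reachable from $w^0$. All the operators above preserve $\mathbb R^{\mathcal W}$, and we restrict them to it.

Until the end of Section 6, assume that $a_0,\dots,a_{2n-1}$ are linearly independent over $\mathbb Q$.

### 4.1 The growth process is a swap process of larger rank

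From now on put $N=2n-1$. For $\lambda\in\mathcal Y$, let $\lambda_i=\#\{j\ge i:(i,j)\in\lambda\}$. The positive $\lambda_i$ are distinct elements of $[N]$, called the *parts* of $\lambda$. Let $\nu_t(\lambda)$ be the number of parts greater than $t$. Then $\mu\subseteq\lambda$ if and only if $\nu_t(\mu)\le\nu_t(\lambda)$ for all $t\ge0$.

Encode $\lambda$ by its boundary word $\omega(\lambda)$. This is the shuffle of $N^+\cdots1^+$ with $1^-\cdots N^-$ in which $j^-$ precedes $i^+$ exactly when $(i,j)\in\lambda$. Number these $2N$ letters so that $\omega(\kappa)$ is decreasing. Then $\overline{i^+}=i^-$, and every $\omega(\lambda)$ is a symmetric word.

The ascents of $\omega(\lambda)$ are exactly the pairs $(i^+,j^-)$ for which $(i,j)$ is a minimal box of $\kappa\setminus\lambda$. Give $i^+$ the parameter $a_i$, give $i^-$ the parameter $0$, and keep $a_0$. The rank $N$ swap process started at $\omega(\emptyset)$ is then the growth process.

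For $i\le j$, box $(i,j)$ is added by $s_{N-(j-i)}$. The minus letters in the left half of $\omega(\lambda)$ occupy the positions $N+1-\lambda_i$, one for each part.

Sections 2 and 3 therefore apply to the growth process. We write $\tilde L$ and $\tilde C(x)$ for the resulting operators on $\mathbb R^{\mathcal Y}$.

### 4.2 Eigenvalues

Let $S(w)$ be the set of first letters of the ascents of the full word $w$. By symmetry, the set of second letters is $\overline{S(w)}$. Let $S(\lambda)$ be the set of $i$ such that $i^+$ is the first letter of an ascent of $\omega(\lambda)$.

For $S\subseteq[2n-1]$, put $\hat S=S\cup\{0\}$ if $|S|$ is odd, and $\hat S=S$ otherwise. In either model, the diagonal entries of the generator and of $C(x)$ at a state with set $S$ are
$$E_S=-\sum_{i\in\hat S}a_i\qquad\text{and}\qquad\gamma_S(x)=\prod_{i\in\hat S}\frac{1-a_ix}{1+a_ix}.$$
By our assumption on the parameters, $E_S$ determines $S$.

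**Lemma 6.**

(a) *The operator $L$ has an eigenbasis $(\psi_w)_{w\in\mathcal W}$. Here $\psi_w$ has eigenvalue $E_{S(w)}$, and equals $w$ plus a combination of other states reachable from $w$.*

(b) *For each small $x$ there is a single polynomial $\phi_x$ with $C(x)=\phi_x(L)$ and $\tilde C(x)=\phi_x(\tilde L)$.*

(c) *For each $w\in\mathcal W$ there is $\lambda\in\mathcal Y$ with $S(\lambda)=S(w)$, such that every cut unfinished in $w$ is unfinished in $\lambda$.*

*Proof.* (a) We first show that $S(w')\ne S(w)$ whenever $w'\ne w$ is reachable from $w$. Suppose both sets equal $S$, and let $\operatorname{pos}$ denote position in $w$. Then
$$\sum_{(c,d)\text{ ascent of }w'}\big(\operatorname{pos}(d)-\operatorname{pos}(c)\big)=\sum_{d\in\bar S}\operatorname{pos}(d)-\sum_{c\in S}\operatorname{pos}(c)=|S|.$$
The last equality follows by pairing the terms according to the ascents of $w$.

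Inverted pairs stay inverted, so each of the $|S|$ terms on the left is at least 1. Hence all are equal to 1, and $w,w'$ have the same ascents. But the first move from $w$ toward $w'$ permanently inverts an ascent of $w$. This is a contradiction.

The states reachable from $w$, including $w$, span an invariant subspace $F_w$ on which $L$ is triangular. By the above, $E_{S(w)}$ occurs exactly once on its diagonal. The corresponding eigenvector is $\psi_w$.

(b) The operator $C(x)$ preserves $F_w$ and commutes with $L$. So $\psi_wC(x)$ is a multiple of $\psi_w$, and the coefficient of $w$ shows that the multiple is $\gamma_{S(w)}(x)$. This argument and the proof of (a) apply equally to $\mathcal Y$. Choose $\phi_x$ with $\phi_x(E_S)=\gamma_S(x)$ for all $S$.

(c) Write $S=S(w)=\{c_1<\dots<c_l\}$. In this paragraph we distinguish $(i,j)$ from $(j,i)$. The ascents of $w$ give $l$ boxes of $\kappa$, one in each row and each column indexed by $S$. For each $t$, the pigeonhole principle puts one of them in a row $\ge c_t$ and a column $\ge c_{l+1-t}$. Hence $\beta_t=(c_t,c_{l+1-t})\in\kappa$. The $\beta_t$ form a symmetric antichain. Let $\lambda$ be $\kappa$ with all boxes weakly above some $\beta_t$ removed. Then the $\beta_t$ are the minimal boxes of $\kappa\setminus\lambda$, and $S(\lambda)=S$.

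In any matching of $S$ with $\bar S$ into pairs $c<d$, the number of pairs with $c\le k<d$ is $|S\cap[k]|-|\bar S\cap[k]|$. If cut $k$ is unfinished in $w$, then some ascent of $w$ is such a pair. So some pair $(c_t,\overline{c_{l+1-t}})$ is one as well. Then $\beta_t\in(\kappa\cap Q_k)\setminus\lambda$. $\square$

## 5. The main estimate

**Proposition 7.** *Every vector of $\mathbb R^{\mathcal Y}$ has the form $\emptyset f(\tilde L)$ with $f$ a polynomial. The rule*
$$\Gamma\big(\emptyset f(\tilde L)\big)=f(L)$$
*defines a linear map from $\mathbb R^{\mathcal Y}$ to operators on $\mathbb R^{\mathcal W}$. If $\lambda\in\mathcal Y$ and $\Gamma(\lambda)_{w,w'}\ne0$, then*
$$h_{pq}(w,w')\le\nu_{2n-p-q}(\lambda)\qquad\text{for all }p,q\in[n].\tag{2}$$

*Proof.* Take distinct small positive numbers $y=(y_1,\dots,y_N)$. Put
$$C_\lambda=\prod_{s\text{ part of }\lambda}C(y_s),\qquad\tilde C_\lambda=\prod_{s\text{ part of }\lambda}\tilde C(y_s).$$
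In all the rearrangements below, the cards carrying $0$ keep their relative order and are not turned over.

**Step 1: a triangular basis.** Work in rank $N$. Let $\tilde A(y)$ be the operator of the rearrangement
$$(-y_N,\dots,-y_1\mid0^N)\longrightarrow(0^N\mid-y_N,\dots,-y_1),$$
in which no card is turned over. It is invertible. We claim that
$$\emptyset\,\tilde C_\lambda\tilde A(y)=\sum_{\mu\subseteq\lambda}c_{\lambda\mu}(y)\,\mu,\qquad c_{\lambda\lambda}(y)\ne0.\tag{3}$$

Put $\eta_s=y_s$ if $s$ is a part of $\lambda$, and $\eta_s=-y_s$ otherwise. Let $\pi$ be the rearrangement
$$(\eta_N,\dots,\eta_1\mid0^N)\longrightarrow(0^N\mid-y_N,\dots,-y_1)$$
that turns over the cards indexed by the parts of $\lambda$. If we turn first and move afterwards, then (1) shows that its operator is $\tilde C_\lambda\tilde A(y)$.

For $0\le t<N$ we have $\rho_{N,N-t}(\pi)=\nu_t(\lambda)$ and $h_{N,N-t}(\omega(\emptyset),\omega(\mu))=\nu_t(\mu)$. By Lemma 5, only diagrams $\mu\subseteq\lambda$ occur in (3).

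To compute $c_{\lambda\lambda}$, factor $\pi$ differently. Let $\lambda_1>\dots>\lambda_l$ be the parts of $\lambda$. First move the $N$ nonzero cards into positions $1,\dots,N$ without turning. Put the cards not indexed by parts on the left, in their final relative order, followed by $y_{\lambda_l},\dots,y_{\lambda_1}$. This stage uses only operators $R_p$. They fix $\emptyset$, because the left half of $\omega(\emptyset)$ is decreasing.

Then, for $i=1,\dots,l$, perform the steps $s_N,s_{N-1},\dots,s_{N+1-\lambda_i}$. This completes $\pi$, and it uses as many steps as $\lambda$ has boxes. So the state $\lambda$ arises only by choosing "move" at every step, and this choice does add the boxes of $\lambda$ row by row. The numerator of each move coefficient is a rate times $2y_s$, or a rate times $\pm y_s\pm y_{s'}$ with $s\ne s'$. All of these are nonzero, which proves (3).

**Step 2: the map $\Gamma$.** By (3), the vectors $\emptyset\tilde C_\lambda$ form a basis. By Lemma 6(b), every vector therefore has the form $\emptyset f(\tilde L)$.

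Suppose $\emptyset f(\tilde L)=0$. Then $f(\tilde L)$ kills every vector $\emptyset g(\tilde L)$, so $f(\tilde L)=0$. Hence $f(E_{S(\lambda)})=0$ for all $\lambda$. Lemma 6(c) and (a) now give $f(L)=0$. So $\Gamma$ is well defined, and it does not depend on $y$.

By Lemma 6(b), $\Gamma(\emptyset\tilde C_\mu)=C_\mu$. Inverting the triangular system (3) gives
$$\Gamma\big(\lambda\tilde A(y)^{-1}\big)\in\operatorname{span}\{C_\mu:\mu\subseteq\lambda\}.\tag{4}$$

**Step 3: the bound.** Work in rank $n$. Fix $p,q$, and put $\alpha=n-p$ and $t=2n-p-q$. Let $A_{\rm in}(y)$ and $A_{\rm out}(y)$ be the operators of the following two rearrangements, in which no card is turned over:
$$(0^{\alpha}\mid0^p,y_1,\dots,y_\alpha)\longrightarrow(y_1,\dots,y_\alpha\mid0^n),$$
$$(-y_{\alpha+1},\dots,-y_t\mid0^n)\longrightarrow(0^{n-q}\mid0^q,-y_{\alpha+1},\dots,-y_t).$$

Given $\mu\subseteq\lambda$, use $n$ zero cards and cards labelled $1,\dots,N$. Place the zero cards and the cards $1,\dots,\alpha$ as at the start of the first rearrangement. Place the cards $s>\alpha$ further to the left. Such a card carries $y_s$ if $s$ is a part of $\mu$, and $-y_s$ otherwise. Now proceed in three stages.

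1. Perform the first rearrangement. All labelled cards are now virtual.
2. Turn over the cards labelled by parts of $\mu$, and reorder the virtual cards so that $\alpha+1,\dots,t$ come last. Every card $s>\alpha$ now carries $-y_s$.
3. Perform the second rearrangement.

By (1), the total operator is $A_{\rm in}(y)C_\mu A_{\rm out}(y)$.

The cards $1,\dots,\alpha$ start in positions $>p$, and the cards $\alpha+1,\dots,t$ end in positions $>q$. So only parts of $\mu$ greater than $t$ contribute to $\rho_{pq}$. Thus $\rho_{pq}\le\nu_t(\mu)\le\nu_t(\lambda)$.

The operators $A_{\rm in}$ and $A_{\rm out}$ do not depend on $\mu$. By Lemma 5 and (4), the $(w,w')$ entry of
$$A_{\rm in}(y)\,\Gamma\big(\lambda\tilde A(y)^{-1}\big)\,A_{\rm out}(y)$$
vanishes whenever $h_{pq}(w,w')>\nu_t(\lambda)$. As $y\to0$, the operators $A_{\rm in}$, $A_{\rm out}$ and $\tilde A$ tend to the identity. Since $\Gamma$ is a fixed linear map, the displayed operator tends to $\Gamma(\lambda)$. This proves (2). $\square$

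## 6. Proof of Theorem 1 in type B

Define a $\mathcal Y\times\mathcal W$ matrix $\Lambda$ by $z\Lambda=w^0\Gamma(z)$. Thus $\emptyset f(\tilde L)\Lambda=w^0f(L)$. The coordinates of $\emptyset f(\tilde L)$ and of $w^0f(L)$ both sum to $f(0)$. Writing $\mathbf 1$ for a column of ones, we obtain
$$\emptyset\Lambda=w^0,\qquad\tilde L\Lambda=\Lambda L,\qquad\Lambda\mathbf 1=\mathbf 1.\tag{5}$$

Let $\Pi_k$ and $\tilde\Pi_k$ be the diagonal projections onto the states in which cut $k$ is finished. We claim that
$$\tilde\Pi_k\Lambda=\Lambda\Pi_k.\tag{6}$$
Fix $k$, and call a state finished or unfinished according to cut $k$. We must show that $\lambda\Lambda$ is supported on states of the same kind as $\lambda$.

**Suppose $\lambda$ is finished.** Write $\lambda=\emptyset g(\tilde L)$. The span of the finished diagrams is invariant, so it contains $\emptyset f(\tilde L)g(\tilde L)=\lambda f(\tilde L)$ for every $f$. It therefore contains the whole image of $g(\tilde L)$. Looking at diagonal entries, we get $g(E_{S(\mu)})=0$ for every unfinished $\mu$.

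By Lemma 6(c), $g(L)$ kills $\psi_w$ for every unfinished $w$. The other $\psi_w$ are supported on finished words. Hence so is $\lambda\Lambda=w^0g(L)$.

**Suppose $\lambda$ is unfinished.** Call $b\in\{0,\dots,2n\}$ a *boundary* if $[b]$ is a union of blocks. Let $k_-\le k\le k_+$ be the nearest boundaries. For singleton blocks, $k_-=k_+=k$.

A pair $c\le k<d$ in different blocks satisfies $c\le k_-$ or $d>k_+$. The diagram $\lambda$ misses the box of such a pair. It therefore misses $(k_-,2n-k)$ in the first case and $(k,2n-k_+)$ in the second.

If $k_+>n$, the block containing $k$ is central, so $2n-k_+=k_-$. By symmetry of $\lambda$, missing $(k,k_-)$ then implies missing $(k_-,2n-k)$. We are left with two possibilities:

- $k_-\ge1$ and $(k_-,2n-k)\notin\lambda$. Put $p=k_-$.
- $k_+\le n$ and $(k,2n-k_+)\notin\lambda$. Put $p=k_+$.

If $i\le j$ and $(i,j)\notin\lambda$, then $\nu_{j-i}(\lambda)<i$. So in both cases
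$$\nu_{2n-p-k}(\lambda)<\min(p,k).$$
Since $p$ is a boundary, the first $p$ letters of $w^0$ form the set $[p]$. Every finished word $w$ thus has $h_{pk}(w^0,w)=\min(p,k)$. By (2), $w$ does not occur in $\lambda\Lambda$. This proves (6).

Now take times $t_k\ge0$, ordered as $t_{k_1}\le\dots\le t_{k_n}$. A finished cut stays finished, so
$$\mathbb P(U_k\le t_k\ \forall k)=w^0e^{t_{k_1}L}\Pi_{k_1}e^{(t_{k_2}-t_{k_1})L}\Pi_{k_2}\cdots e^{(t_{k_n}-t_{k_{n-1}})L}\Pi_{k_n}\mathbf 1 .$$
Substitute $w^0=\emptyset\Lambda$ and move $\Lambda$ to the right using (5) and (6). The result is the same expression for the growth process, which equals $\mathbb P(V_k\le t_k\ \forall k)$.

Both expressions are continuous in $a_0,\dots,a_{2n-1}$. This removes the assumption of linear independence. $\square$

## 7. Type A and Corollary 3

*Proof of Theorem 1 in type A.* Given a type A model, put $a_n=0$. Consider the type B model of rank $n$ whose blocks are the given blocks of $[n]$ and their mirror images. For large $H$, give it the parameters
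$$a_0'=H,\qquad a_i'=a_i+H\quad(1\le i\le n),\qquad a_{n+j}'=b_j-H\quad(1\le j<n).$$
The pairs $c\le n<d$ correspond to the boxes $(i,j)$ with $i,j\le n$, and have rates $2H+O(1)$. Call them *fast*. Box $(i,n+j)$ has the type A rate $a_i+b_j$. Let $H\to\infty$.

A fast move is available until cut $n$ is finished. So, with probability tending to 1, all fast moves occur before any other move, and their total duration tends to 0. At that point the right half of the word is the type A initial word, and it then evolves as the type A process. Hence $(U_k)_{k<n}$ converges in law to the type A vector.

In the percolation model the weights of the fast boxes tend to 0. Since all weights are nonnegative, $(V_k)_{k<n}$ also converges in law to the type A vector. The type B identity passes to the limit. $\square$

*Proof of Corollary 3.* Let $T_\beta$ be the total time during which the move with box $\beta$ is available. In either model, a trajectory has density
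$$\prod_{\beta\in\kappa}r_\beta e^{-r_\beta T_\beta}\tag{7}$$
with respect to counting measure on sequences of moves and Lebesgue measure on jump times. In the growth model, $T_\beta=X_\beta$. In the swap model, $\sum_jT_{ij}=A_i$ and $\sum_iT_{ij}=B_{\bar j}$.

Let $\theta_{ij}=x_i+y_j$ with $x_i,y_j\ge0$. For bounded measurable $f$, (7) gives
$$\mathbb E_r\Big[f(U)e^{-\sum_\beta\theta_\beta T_\beta}\Big]=\prod_{\beta\in\kappa}\frac{r_\beta}{r_\beta+\theta_\beta}\;\mathbb E_{r+\theta}\,f(U),$$
and likewise for $V$. Since $r+\theta$ is additive, the two right sides agree by Theorem 1. Uniqueness of Laplace transforms completes the proof. $\square$

## 8. Proof of Theorem 2

Now $\kappa=\Delta$. We extract linear conditions on $r$ from the behavior of the two laws at small times.

### 8.1 Balanced arrays

In either model, a *chain* is a sequence of moves from the initial state to the final state. A *paused chain* is a chain with one idle step inserted at a nonfinal state. For a real array $r$, the *weight* of a paused chain is the sum of $r_\beta$ over the moves available at the paused state.

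The *profile* of a chain or paused chain is $\ell=(\ell_k)$, where step number $\ell_k$ finishes cut $k$. An idle step counts as a step. The $\ell_k$ are distinct.

Call $r$ **balanced** if, for every profile, the total weight of the paused chains with that profile is the same in the two models.

**Lemma 8.** *The two models have the same number of chains with each profile. If $r$ is positive and $U\overset d=V$, then $r$ is balanced. The balanced arrays form a vector space containing all additive arrays.*

*Proof.* Let $v_\ell(u)$ be the volume of $\{0<t_1<\dots<t_{\max\ell}:\ t_{\ell_k}\le u_k\ \forall k\}$. Rescale time by $\varepsilon$ in (7) and expand the exponential. A holding time is the length of the range of one extra time point, so
$$\frac{\mathbb P(U_k\le\varepsilon u_k\ \forall k)}{\varepsilon^{|\Delta|}\prod_\beta r_\beta}=\sum_{\text{chains}}v_\ell(u)-\varepsilon\sum_{\text{paused chains}}\text{weight}\cdot v_\ell(u)+O(\varepsilon^2).$$
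The same formula holds for $V$.

The mixed derivative of $v_\ell$ in all the $u_k$ is supported on the chamber where the $u_k$ are ordered like the $\ell_k$. There it is a monomial in the successive gaps of $u$, and its exponents determine $\ell$. So the $v_\ell$ are linearly independent.

Comparing coefficients proves the second assertion. The first follows in the same way from Theorem 1 with $r\equiv1$. The third follows from Theorem 1, since every additive array is a difference of positive additive arrays. $\square$

If $k$ is the first or last cut, then performing exactly the moves in $Q_k$ leaves a smaller model on $\Delta\setminus Q_k$, in its initial state. The smaller models are as follows.

- In type A, they have $n-1$ colors, and their boxes are those with $i\ge2$ or those with $j\ge2$.
- In type B, write boxes with $i\le j$. The smaller models are type B of rank $n-1$ on the boxes with $i\ge2$, and type A with $n$ colors on the boxes with $j>n$.

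**Lemma 9.** *If $r$ is balanced, so is its restriction to each of these smaller models.*

*Proof.* Consider the profiles with $\ell_k=|Q_k|$. A chain or paused chain with such a profile begins with the moves of $Q_k$, with no pause. It continues as an arbitrary chain or paused chain of the smaller model. The first assertion of Lemma 8, applied to both sizes, shows that the number of possible beginnings is the same in the swap and growth models. Divide by this number. $\square$

We now prove by induction on $n$ that every balanced array is additive. By Lemma 8, this proves Theorem 2.

### 8.2 Type A

For $n\le3$ every array is additive. Let $n\ge4$.

An array on $\Delta$ is additive exactly when
$$r_{ij}+r_{i+1,j+1}=r_{i+1,j}+r_{i,j+1}\qquad\text{whenever }(i+1,j+1)\in\Delta .$$
By Lemma 9 and induction, a balanced array satisfies all these relations except possibly the one with $(i,j)=(1,1)$. So it is an additive array plus a multiple of the indicator of the box $(1,1)$. It remains to show that this indicator is not balanced.

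Its total weight, over all profiles, is the sum over chains of the number of states at which the move $(1,1)$ is available. In the growth model this number is 1 for every chain. In the swap model, where the move swaps the colors $1$ and $n$, the number is always at least 1. It exceeds 1 for a chain that reaches $2\,3\cdots(n-1)\,1\,n$ and then swaps $2$ and $3$. The two models have equally many chains, so the totals differ.

### 8.3 Type B

For $n\le2$ every array is additive. Let $n\ge3$ and let $r$ be balanced.

By Lemma 9 and induction, $r$ is additive on the rows $i\ge2$, with parameters $a_0,a_2,\dots,a_{2n-2}$. Choose $a_1$ and $a_{2n-1}$ to match $r_{1,n+1}$ and $r_{1,2n-1}$, and subtract the resulting additive array. This leaves a balanced array supported on the first row. Call its entries $e_1,\dots,e_{2n-1}$, so that $e_{n+1}=e_{2n-1}=0$.

By Lemma 9 and the type A case, this array is additive on the columns $j>n$. Its second row vanishes, so $e_{n+1}=\dots=e_{2n-2}$. Therefore
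$$e_j=0\quad\text{for all }j>n.\tag{8}$$
We must show that $e_1,\dots,e_n$ also vanish.

Until cut 1 is finished, exactly one first-row move $(1,j)$ is available, in either model. Call $e_j$ the *value* of the current state. Afterwards, pauses have weight zero. Say that the process is at *stage* $x\in[2n-1]$ when it has made $x-1$ first-row moves. In the swap model, $x$ is the position of color 1.

Fix $k\ge2$ and $s\in\{1,2\}$. Note that $|Q_k\setminus Q_1|\ge3>s$. Consider the chains with
$$\ell_1=2n-1+s,\qquad\ell_k=|Q_1\cup Q_k|.\tag{9}$$
Such a chain begins with an *opening*. This consists of the $2n-1$ first-row moves, with $s$ *extra* moves from $Q_k\setminus Q_1$ inserted before the last of them. In the cases used below, the extra moves are forced. So, within each model, all openings end in the same state and have equally many continuations.

The total weight of the possible pauses in an opening is $\sum_je_j$ plus its *excess*, which is the sum of the values just before the extra moves. Apply balance to the profiles in which both numbers in (9) are increased by 1. The paused chains of nonzero weight with these profiles all arise by pausing within an opening. By Lemma 8, the two models have the same positive number of chains satisfying (9). We conclude that **the average excess of an opening is the same in the two models.**

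**One extra move.** In the growth model the extra move is $(2,2)$. It is allowed at all stages except the two where the available first-row box is $(1,1)$ or $(1,2)$.

In the swap model the extra move swaps $k$ and $k+1$. It is allowed at all stages except the two where $1$ or $\bar1$ lies between them. For $k<n$, the right neighbor of color 1 at these stages is $k+1$ or $\bar k$. For $k=n$, it is $\bar1$ or $\bar n$.

Equating the averages gives
$$e_{2n-k}+e_k=e_1+e_2\quad(2\le k<n),\qquad e_1+e_n=e_1+e_2 .$$
Together with (8), this yields $e_1=0$ and $e_2=\dots=e_n$. Call this common value $e$.

**Two extra moves, with $k=n$.** Let $x_1\le x_2$ be the stages at which they occur.

In the growth model the moves are $(2,2)$ and then $(2,3)$. The constraints are $x_1\ge3$ and $x_2\ge4$, which give $\binom{2n-2}2-1=2n^2-5n+2$ openings. An extra move contributes $e$ if its stage is at most $n$, and $0$ otherwise. Among all pairs $3\le x_1\le x_2\le2n-1$, each stage occurs $2n-2$ times as a coordinate. Removing the pair $(3,3)$, the total excess is
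$$\big((n-2)(2n-2)-2\big)e=(2n^2-6n+2)\,e.$$

In the swap model the moves swap $(n,n+1)$ and then $(n-1,n+1)$. The constraints are $x_1\notin\{n,n+1\}$ and $x_2\notin\{n-1,n+2\}$. By inclusion–exclusion, the number of openings is again
$$\binom{2n}2-n-(n-1)-(n-1)-(n+2)+2=2n^2-5n+2 .$$
A state has value $e$ if the right neighbor $d$ of color 1 satisfies $n<d<2n$, and value $0$ otherwise. For the first extra move this condition means $x_1\ge n+2$. For the second it means $x_2\ge n+3$. The total excess is therefore
$$\Big(\binom{n-1}2-1+\sum_{x=n+3}^{2n-1}(x-2)\Big)e=(2n^2-7n+3)\,e .$$

The two totals differ by $(n-1)e$, so $e=0$. Hence $r$ is additive, and Theorem 2 is proved. $\square$
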